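\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\spe}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{link}

\title{Forbidden minors for Cohen--Macaulay structures in Hopf monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A structure in a linearized Hopf monoid determines a relative simplicial complex whose faces encode its proper colorings. White proposed a connectivity criterion for this complex to be Cohen--Macaulay. We show that his criterion detects Serre's condition $(S_3)$ and is not sufficient. Under a convexity condition on three-element minors, which holds in all of his applications, we replace it by an explicit list of forbidden minors. We prove that Cohen--Macaulayness is then equivalent to relative shellability, and we determine exactly which Serre conditions hold. For acyclic mixed graphs and double posets, Cohen--Macaulayness is also equivalent to $F$-positivity of every minor.
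\end{abstract}

\section{Introduction}

Suppose that we count the functions from a finite set to the positive integers that obey some conditions of the forms $f(x)\le f(y)$, $f(x)<f(y)$ and $f(x)\ne f(y)$. The generating function is quasisymmetric. When is it \emph{$F$-positive}, that is, a nonnegative combination of fundamental quasisymmetric functions? Whenever it is, the associated counting polynomial has a nonnegative $h$-vector.

The classical positive cases are labeled posets \cite{stanley-order} and graphs \cite{brenti}. For graphs there is a topological explanation, through the coloring complex \cite{steingrimsson,hultman}. Positivity can fail for a poset whose covers are declared strict or weak at will \cite{mcnamara}, and Lam and Pylyavskyy asked when it holds \cite[Problem 7.3]{lam-pylyavskyy}.

White \cite{white-cm,white-coloring} treats these questions together. Given a linearized Hopf monoid $\spe H$ and a geometric Hopf submonoid $\spe S$, he attaches to each structure $\spe h$ a relative simplicial complex $(\Sigma(\spe h),\Gamma(\spe h))$. If the pair is relatively Cohen--Macaulay, then the quasisymmetric function $\Psi(\spe h)$ is $F$-positive. The main theorem of the extended abstract \cite{white-cm} concerns the case where all the complexes $\Sigma$ are Cohen--Macaulay. It asserts that the pair is relatively Cohen--Macaulay exactly when $\Gamma(\spe g)$ is connected and pure of codimension one for every minor $\spe g$. Later White \cite{white-flag} gave a sufficient condition for a mixed graph to satisfy Serre's condition $(S_m)$, in terms of the number of undirected edges on its mixed cycles. This is the closest subsequent result that we know.

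The connectivity criterion turns out to be equivalent to $(S_3)$ (Proposition~\ref{prop:white}). A double poset on five elements satisfies it and is not $F$-positive (Section~\ref{sec:double}). So we look for the missing obstructions.

We make two assumptions, defined in Section~\ref{sec:cm}. The first, \emph{regularity}, holds in White's setting as soon as $\Sigma(\spe h)$ has full dimension and the one-element minors lie in $\spe S$. The second, \emph{local convexity}, concerns only three-element minors. Both hold for graphs, hypergraphs, posets, mixed graphs, double posets, matroids and generalized permutohedra. Call $\spe h$ \emph{quadratic} if every minor outside $\spe S$ has a two-element minor outside $\spe S$. In that case the relative complex splits into \emph{components}, each of which is a poset with strict and weak covers. A \emph{necklace} is such a poset made of a cycle of intervals that are alternately all strict and all weak (Definition~\ref{def:necklace}).

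\begin{theorem}\label{thm:main}
Let $\spe H$ be a linearized Hopf monoid with a geometric Hopf submonoid $\spe S$, and let $\spe h$ be a regular, locally convex $\spe H$-structure. Over any field, the following are equivalent:
\begin{enumerate}
\item $\spe h$ is relatively Cohen--Macaulay;
\item $\spe h$ is relatively shellable;
\item $\spe h$ is quadratic, and no component of $\spe h$ has a necklace as a convex subposet.
\end{enumerate}
Moreover, for $m\ge2$, the structure $\spe h$ satisfies $(S_m)$ if and only if it is quadratic and every convex necklace in a component has strict rank at least $m$.
\end{theorem}

Condition (3) involves no topology, so none of these properties depends on the field. The first open question of \cite{white-cm} asks whether the connectivity criterion forces relative shellability when the complexes $\Sigma$ are shellable. The answer is no, but under our assumptions it becomes yes for the corrected criterion. In the two main applications we also prove a converse to the positivity result.

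\begin{theorem}\label{thm:positive}
A double poset, or an acyclic mixed graph with its weak colorings, is relatively Cohen--Macaulay if and only if $\Psi(\spe g)$ is $F$-positive for each of its minors $\spe g$.
\end{theorem}

This settles the hereditary form of the problem of Lam and Pylyavskyy (Corollary~\ref{cor:lp}).

Section~\ref{sec:hopf} recalls linearized Hopf monoids and introduces necklaces. Section~\ref{sec:cm} discusses Serre's conditions and constructs the components. Sections~\ref{sec:mixed} and~\ref{sec:double} treat mixed graphs and double posets. The two theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:future} lists what remains open.

\section{Linearized Hopf monoids}\label{sec:hopf}

We follow \cite{white-cm,white-coloring}, and refer to \cite{aguiar-mahajan} for Hopf monoids in general. A connected Hopf monoid with distinguished bases $\spe H_N$ is \emph{linearized} if products of basis elements are basis elements, and each coproduct $\Delta_{A,B}$ sends a basis element to zero or to a tensor product of two basis elements. Basis elements are called \emph{structures}, and $|\spe h|$ is the size of the ground set of $\spe h$. A subspecies $\spe S$ is a \emph{geometric Hopf submonoid} if a product lies in $\spe S$ exactly when both factors do, and the factors of a nonzero coproduct of an $\spe S$-structure lie in $\spe S$.

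Let $\spe h\in\spe H_N$. We identify a set composition $\sigma=B_1|\cdots|B_p$ of $N$ with the simplex whose $p-1$ vertices are the sets $B_1\cup\dots\cup B_i$, $1\le i<p$. The iterated coproduct $\Delta_\sigma(\spe h)$ is zero or a tensor product of $p$ structures, the \emph{factors} of $\sigma$. The structures that occur as factors are the \emph{minors} of $\spe h$. Put
\[
\Sigma(\spe h)=\{\sigma:\Delta_\sigma(\spe h)\neq0\},\qquad
\Phi(\spe h)=\{\sigma\in\Sigma(\spe h):\text{all factors of $\sigma$ lie in }\spe S\},
\]
and $\Gamma(\spe h)=\Sigma(\spe h)\setminus\Phi(\spe h)$. Then $\Gamma(\spe h)\subseteq\Sigma(\spe h)$ are simplicial complexes, and we identify the pair with $\Phi(\spe h)$. Coassociativity gives two facts.
\begin{enumerate}
\item[(F1)] The factor at $B_i$ depends only on $B_i$ and on $B_1\cup\dots\cup B_{i-1}$.
\item[(F2)] A refinement of $\sigma\in\Sigma(\spe h)$ lies in $\Sigma(\spe h)$ if and only if its restriction to each block lies in $\Sigma$ of the corresponding factor. The same holds for $\Phi$.
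\end{enumerate}
The characteristic quasisymmetric function is $\Psi(\spe h)=\sum_{\sigma\in\Phi(\spe h)}M_{\alpha(\sigma)}$, where $\alpha(\sigma)$ lists the block sizes of $\sigma$. As usual, $F_\alpha$ is the sum of the $M_\beta$ over the refinements $\beta$ of $\alpha$.

Our running example is the following. A \emph{poset system} is a finite poset $P$ with a family of convex subsets, called \emph{stable}, that contains all sets of size at most one and is closed under taking convex subsets. The product is disjoint union, a set being stable when both of its parts are. The coproduct $\Delta_{I,N\setminus I}$ restricts to $I$ and $N\setminus I$ if $I$ is an order ideal, and is zero otherwise. The submonoid $\spe S$ consists of the systems whose ground set is stable. Thus the minors are the restrictions to convex sets, $\Sigma$ consists of the chains of ideals, and $\Phi$ consists of those whose blocks are stable.

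An \emph{oriented poset} \cite{mcnamara} is a finite poset $Q$ in which every cover $x\lessdot y$ is declared \emph{strict} or \emph{weak}. We regard it as the poset system whose stable sets are the convex sets that contain no strict cover.

\begin{definition}\label{def:necklace}
Let $k\ge1$. Take disjoint finite posets $U_1,V_1,\dots,U_k,V_k$, called \emph{beads}. Each has a least and a greatest element, its \emph{ends}, and has at least two elements (at least three if $k=1$). With indices modulo $k$, identify the tops of $U_i$ and $V_i$ to an element $b_i$, and the bottoms of $V_i$ and $U_{i+1}$ to an element $a_{i+1}$. The only relations are those within beads. Declare the covers in the $U_i$ strict and those in the $V_i$ weak. The resulting oriented poset is a \emph{necklace}, and its \emph{strict rank} is $\ell=\sum_i(|U_i|-1)$.
\end{definition}

A necklace has $\ell+\sum_i(|V_i|-1)\ge\ell+2$ elements. An oriented poset is \emph{necklace-free} if none of its convex subposets is a necklace; see Figure~\ref{fig:necklaces}. Necklaces whose beads are chains appear in \cite{mcnamara} as cylindric ribbons, and their failure of $F$-positivity is shown there.

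\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,every node/.style={circle,draw,fill=white,inner sep=2pt}]
\node (a) at (0,0) {}; \node (u) at (-.8,.7) {}; \node (v) at (-.8,1.5) {};
\node (b) at (0,2.2) {}; \node (c) at (.8,1.1) {};
\draw[double] (a)--(u)--(v)--(b); \draw (a)--(c)--(b);
\node (a1) at (3,.3) {}; \node (b1) at (3,1.9) {};
\node (a2) at (4.6,.3) {}; \node (b2) at (4.6,1.9) {};
\draw[double] (a1)--(b1); \draw[double] (a2)--(b2); \draw (a1)--(b2); \draw (a2)--(b1);
\node (o) at (8,0) {}; \node (p) at (7,1.1) {}; \node (q) at (8,1.1) {};
\node (r) at (9,1.1) {}; \node (t) at (8,2.2) {};
\draw[double] (o)--(p)--(t); \draw (o)--(q)--(t); \draw[double] (o)--(r); \draw (r)--(t);
\end{tikzpicture}
\caption{Two necklaces and a necklace-free oriented poset. Strict covers are doubled.}
\label{fig:necklaces}
\end{figure}

\section{Cohen--Macaulay structures}\label{sec:cm}

Homology is taken over a fixed field. For $\sigma\in\Sigma(\spe h)$ we write $\lk_\Phi\sigma$ for the pair $(\lk_\Sigma\sigma,\lk_\Gamma\sigma)$. As in \cite{white-flag}, $\spe h$ satisfies $(S_m)$ if
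\[
\widetilde H_i(\lk_\Phi\sigma)=0\quad\text{for all }\sigma\in\Sigma(\spe h)\text{ and all }i<\min(m-1,\dim\lk_\Sigma\sigma).
\]
It is \emph{relatively Cohen--Macaulay} if it satisfies $(S_m)$ for every $m$.

We call $\spe h$ \emph{regular} if its one-element minors lie in $\spe S$ and, for every minor $\spe g$, the complex $\Sigma(\spe g)$ is pure of dimension $|\spe g|-2$ and connected in codimension one. The condition on $\Sigma(\spe g)$ is automatic when $\Sigma(\spe h)$ is Cohen--Macaulay of dimension $|\spe h|-2$, since $\Sigma(\spe g)$ is then a link in it. The facets of a regular structure are linear orders, and they all lie in $\Phi$.

A regular $\spe h$ is \emph{relatively shellable} if its facets can be ordered so that, for each facet $w$, the faces of $\Phi(\spe h)$ lying in $w$ and in no earlier facet form an interval $[\rho(w),w]$. Then $\spe h$ is relatively Cohen--Macaulay over every field \cite[\S III.7]{stanley-cca}, and $\Psi(\spe h)=\sum_wF_{\alpha(\rho(w))}$.

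It is convenient to grade homology by the number of blocks, so we put $T_p(\spe g)=\widetilde H_{p-2}(\Sigma(\spe g),\Gamma(\spe g))$. The idea of passing from links to minors is taken from \cite{white-cm}.

\begin{lemma}\label{lem:minors}
A regular $\spe h$ satisfies $(S_m)$ if and only if $T_p(\spe g)=0$ for every minor $\spe g$ and every $p\le m$ with $p<|\spe g|$. It satisfies $(S_2)$ if and only if it is quadratic.
\end{lemma}

\begin{proof}
Let $\sigma$ have factors $\spe g_1,\dots,\spe g_j$. By (F2), the chain complex of its link is a tensor product. So $\widetilde H_i(\lk_\Phi\sigma)$ is the direct sum of the spaces $\bigotimes_aT_{p_a}(\spe g_a)$ with $\sum_a(p_a-1)=i+1$. If $i<\dim\lk_\Sigma\sigma$, then $p_a<|\spe g_a|$ for some $a$. Under the stated vanishing, a nonzero summand has $p_a>m$, and so $i\ge m-1$. Conversely, each minor $\spe g$ is a factor of a face $\sigma$ whose other blocks are singletons, and then $\widetilde H_{p-2}(\lk_\Phi\sigma)=T_p(\spe g)$.

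If $|\spe g|\ge2$, then $T_1(\spe g)=0$. If $|\spe g|\ge3$, then $\Sigma(\spe g)$ is connected, so $T_2(\spe g)\cong\widetilde H_{-1}(\Gamma(\spe g))$. This is nonzero exactly when $\spe g\notin\spe S$ and all proper minors of $\spe g$ lie in $\spe S$. Being quadratic means that there is no such $\spe g$.
\end{proof}

We can now identify White's criterion. We read it as allowing $\Gamma$ to be void, and as requiring connectivity only in positive dimension. Without these conventions it would reject edgeless graphs and the triangle, which are relatively Cohen--Macaulay.

\begin{proposition}\label{prop:white}
Let $\spe h$ be regular, with $\Sigma(\spe h)$ Cohen--Macaulay. Then $\spe h$ satisfies $(S_3)$ if and only if, for every minor $\spe g$, the complex $\Gamma(\spe g)$ is either void, or pure of dimension $|\spe g|-3$ and connected when $|\spe g|\ge4$.
\end{proposition}

\begin{proof}
By (F2), a face of $\Gamma(\spe g)$ lies in a face of $\Gamma(\spe g)$ of dimension $|\spe g|-3$ exactly when one of its factors has a two-element minor outside $\spe S$. So the purity condition says that $\spe h$ is quadratic. For $|\spe g|\ge4$ we have $\widetilde H_0(\Sigma(\spe g))=\widetilde H_1(\Sigma(\spe g))=0$, so $T_3(\spe g)\cong\widetilde H_0(\Gamma(\spe g))$. Now apply Lemma~\ref{lem:minors}.
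\end{proof}

Let $\spe h$ be regular. A \emph{wall} is a face of $\Sigma(\spe h)$ with one block of size two and all other blocks singletons. Its \emph{type} is \emph{strict} if it lies in $\Gamma(\spe h)$. Otherwise its type is \emph{weak} if it lies in one facet, and \emph{free} if it lies in two. The type depends only on the two-element factor. A \emph{component} of $\spe h$ is a class of facets under the equivalence relation generated by sharing a free wall.

\begin{definition}
A regular $\spe h$ is \emph{locally convex} if, whenever both walls of a facet $x|z|y$ of a three-element minor are free, the walls $xy|z$ and $z|xy$ have the same type.
\end{definition}

This is automatic when each minor is determined by its ground set. So it holds for poset systems, and for regular structures in any cocommutative $\spe H$. It also holds for generalized permutohedra \cite{aguiar-ardila}, including matroid polytopes, when $\spe S$ consists of the points. There the free walls are those interior to the normal cone of a vertex, and all other walls are strict. If both walls of $x|z|y$ are free, then that cone, modulo constants, contains a half-plane, so it is the half-plane or the whole plane.

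Local convexity is a relative of the square and hexagon axioms of Morton, Pachter, Shiu, Sturmfels and Wienand \cite{morton}. The next result is a local-to-global statement in the same spirit.

\begin{proposition}\label{prop:components}
Let $\spe h$ be regular, locally convex and quadratic. Each component is the set of linear extensions of an oriented poset $Q$, whose covers have the types of the corresponding walls. The set $\Phi(\spe h)$ is the disjoint union of the sets $\Phi(Q)$, and every facet containing a face of $\Phi(Q)$ belongs to $Q$. The components of the minors of $\spe h$ are the nonempty convex subposets of the components of $\spe h$.
\end{proposition}

\begin{proof}
Encode a gallery of facets by a word in adjacent transpositions, and call it free if it crosses only free walls. Deleting two equal consecutive letters preserves freeness, and so do commutation moves, by (F1). Braid moves take place in the hexagon of linear orders of a three-element minor. By local convexity, the two walls flanking two consecutive free walls have the same type. So three consecutive free walls force all six to be free, and braid moves preserve freeness too. These moves transform any word into any reduced word for the same permutation \cite[Theorem 3.3.1]{bjorner-brenti}. Hence every shortest gallery of permutations between two members of a component is free.

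Let $Q$ be the intersection of the linear orders in a component, and let $x,y$ be consecutive in a member $w$. If they are comparable in $Q$, then their wall is not free. If they are incomparable, then some member $w'$ reverses them. A shortest gallery from $w$ to $w'$ starts by swapping them, so their wall is free. Such swaps connect all linear extensions of $Q$, so these form the component.

Fix a cover $x\lessdot y$ of $Q$. The linear extensions in which $x,y$ are consecutive are those of the poset obtained by contracting the cover. So they are connected by two kinds of moves: swapping two other elements, and moving past the pair an element incomparable to both. The type of the wall at $\{x,y\}$ survives the first by (F1), and the second by local convexity. This makes $Q$ an oriented poset.

Let $\sigma$ be a face of a facet of $Q$. If a block of $\sigma$ contains a strict cover, then a strict wall refines $\sigma$, and $\sigma\notin\Phi(\spe h)$. Suppose that no block does. Then no wall that refines $\sigma$ and lies in a facet of $Q$ is strict, so crossing such a wall never leaves $Q$. By regularity and (F2), the facets containing $\sigma$ are connected through walls containing $\sigma$. Hence they all belong to $Q$, and no strict wall refines $\sigma$. As $\spe h$ is quadratic, $\sigma\in\Phi(\spe h)$. This proves the decomposition.

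Finally, let $K$ be a block of a face $\sigma$, with factor $\spe g$, and let $w$ be a facet of $Q$ containing $\sigma$. Then $K$ is convex in $Q$. Walls within $K$ have the same type in $\spe g$ as in $\spe h$, so the component of $\spe g$ containing $w|_K$ is $Q|_K$. Every facet of a minor, and every nonempty convex subset of a component, arises in this way.
\end{proof}

In particular, $T_p(\spe h)=\bigoplus_QT_p(Q)$. For a quadratic poset system on $P$, the components are obtained by orienting the unstable incomparable pairs, without creating a cycle with $P$, and taking the transitive closure. A cover of a component is strict exactly when it is an unstable pair.

\section{An application to acyclic mixed graphs}\label{sec:mixed}

Let $\spe g$ be a simple mixed graph with no directed cycle. A \emph{weak coloring} satisfies $f(u)\ge f(v)$ for each arc $(u,v)$, and $f(u)\ne f(v)$ for each undirected edge $uv$. Let $P$ be the order generated by the relations $v<u$ for the arcs $(u,v)$. The complexes for weak colorings are those of the poset system on $P$ whose stable sets span no undirected edge. The minors are the subgraphs induced on convex sets. Theorems~\ref{thm:main} and~\ref{thm:positive} now read as follows.

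\begin{theorem}\label{thm:mixed}
For weak colorings of an acyclic mixed graph, relative Cohen--Macaulayness, relative shellability, and $F$-positivity of all minors are equivalent. They hold if and only if both of the following do:
\begin{enumerate}
\item for each undirected edge $xy$ with $x<y$ in $P$, the interval $[x,y]$ spans an undirected edge with incomparable endpoints;
\item every acyclic orientation gives a necklace-free oriented poset, where the covers that come from undirected edges are strict and the others are weak.
\end{enumerate}
\end{theorem}

The criterion proposed in \cite{white-cm} is a test on pairs of edges. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time test can be correct.

\begin{corollary}
Deciding whether an acyclic mixed graph is relatively Cohen--Macaulay for weak colorings is $\mathrm{coNP}$-complete, even for graphs with two arcs.
\end{corollary}

\begin{proof}
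Theorem~\ref{thm:mixed} provides short certificates of failure. Given a graph with distinct vertices $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether there are an $s_1$--$t_1$ path and an $s_2$--$t_2$ path that are disjoint and have no edge between them \cite{bienstock,fellows}. Add new vertices $a_i,b_i$, undirected edges $a_is_i$ and $t_ib_i$, and two arcs imposing $a_2<b_1$ and $a_1<b_2$. Condition (1) holds, and every subset is convex in $P$.

The weak beads of a necklace must be the two arcs. Its strict beads then run from $a_1$ to $b_1$ and from $a_2$ to $b_2$, and a saturated chain in each gives the required paths. Conversely, suppose that the paths exist. Take them induced, and orient them from $a_i$ to $b_i$. This gives a necklace that is a component of a minor.
\end{proof}

\section{Double posets}\label{sec:double}

A \emph{double poset} $\spe p$ is a finite set with two partial orders $<_1$ and $<_2$ \cite{malvenuto}. An \emph{inversion} is a pair with $x<_1y$ and $y<_2x$, and a \emph{descent} is an inversion that is a cover of $<_1$. The complexes of $\spe p$ are those of the poset system on $<_1$ whose stable sets contain no inversion, and $\Psi(\spe p)$ is the $\spe p$-partition enumerator of \cite{grinberg}. Here $\Sigma(\spe p)$ comes from a distributive lattice, so it is shellable.

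The system is quadratic exactly when the $<_1$-interval spanned by each inversion contains a descent. This is the \emph{inversion-to-descent condition} of \cite{white-cm}. When it holds there is a single component $Q(\spe p)$, namely the order $<_1$ with the descents as its strict covers. Our two theorems give the following.

\begin{theorem}\label{thm:double}
For a double poset $\spe p$, relative Cohen--Macaulayness, relative shellability, and $F$-positivity of all minors are equivalent. They hold if and only if $\spe p$ satisfies the inversion-to-descent condition and $Q(\spe p)$ is necklace-free.
\end{theorem}

Every oriented poset is $Q(\spe p)$ for a quadratic $\spe p$: take for $<_2$ the reverse of the transitive closure of the strict covers. Hence:

\begin{corollary}\label{cor:lp}
All convex subposets of an oriented poset $Q$ have $F$-positive enumerators if and only if $Q$ is necklace-free.
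\end{corollary}

This class is larger than that of labeled posets. No labeling induces the strict covers of the poset on the right of Figure~\ref{fig:necklaces}, but it is necklace-free. Its enumerator is $F_{131}+F_{221}+F_{212}+2F_{122}+F_{113}$.

Now let $m\ge2$. Let $\spe p_m$ be the double poset of the necklace with $k=1$ in which $U_1$ is a chain with $m$ covers and $V_1$ is a chain with two covers. By Theorem~\ref{thm:main}, it satisfies $(S_m)$ but not $(S_{m+1})$. So no fixed Serre condition implies Cohen--Macaulayness.

The double poset $\spe p_3$ is on the left of Figure~\ref{fig:necklaces}. It meets White's criterion, by Proposition~\ref{prop:white}. Its partitions satisfy $f(a)<f(u)<f(v)<f(b)$ and $f(a)\le f(c)\le f(b)$, so
\begin{align*}
\Psi(\spe p_3)&=M_{2111}+M_{1211}+M_{1121}+M_{1112}+3M_{11111}\\
&=F_{2111}+F_{1211}+F_{1121}+F_{1112}-F_{11111}.
\end{align*}
Thus $\spe p_3$ is a counterexample to \cite[Theorem 1]{white-cm}, and to the assertion there that the inversion-to-descent condition suffices.

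\section{Proofs of the main theorems}\label{sec:proof}

A \emph{mixed chain} in an oriented poset is a pair of covers $x\lessdot c\lessdot y$ of different types. We first show that a minimal obstruction has no mixed chain, and deduce that it contains a necklace. We then use this homological result to build a shelling. Positivity comes last.

\subsection{Homology}

For an oriented poset $Q$, let $X(Q)\subseteq\R^Q$ be defined by $f(x)<f(y)$ for the strict covers and $f(x)\le f(y)$ for the weak covers. It is the union of the relatively open cones of the braid arrangement indexed by $\Phi(Q)$, and a composition with $p$ blocks gives a cell of dimension $p$. The cellular cochain complex therefore identifies the compactly supported cohomology $H^p_c(X(Q))$ with the dual of $T_p(Q)$.

\begin{lemma}\label{lem:basic}
Let $Q$ be an oriented poset with $n\ge1$ elements.
\begin{enumerate}
\item If $Q$ has no weak cover, then $T_p(Q)=0$ for $p\ne n$.
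\item If $Q$ has a weak cover, then $T_n(Q)=0$.
\item If $Q$ is a necklace of strict rank $\ell$, then $T_p(Q)$ is one-dimensional for $p=\ell+1$ and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the set $X(Q)$ is open and convex. In (2), the coefficients of a top-dimensional cycle agree up to sign across free walls, and these connect all the facets. The coefficient of a facet with a weak wall is zero, and such a facet exists.

For (3), a point $f\in X(Q)$ is determined by $f(a_1)$ and the functions $u_i=f|_{U_i}-f(a_i)$ and $v_i=f|_{V_i}-f(a_{i+1})$. These vanish at the bottoms of their beads, the $u_i$ are strictly increasing, and the $v_i$ are weakly increasing. The only other constraint is $\sum_iu_i(b_i)=\sum_iv_i(b_i)$. Call this common value $t$; it is positive. The tuple $(u_i/t)$ ranges over a relatively open convex set of dimension $\ell-1$. Independently, $(v_i/t)$ ranges over a nonempty compact convex set $C$. Hence $X(Q)\cong\R^{\ell+1}\times C$.
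\end{proof}

The next lemma is the main step. Its proof is a variant of the standard argument for deleting vertices with acyclic links.

\begin{lemma}\label{lem:mixed}
Suppose that $Q$ has a mixed chain, and that $T_p(K)=0$ for all $p\le m$ and all proper convex subposets $K$ that have a weak cover. Then $T_p(Q)=0$ for all $p\le m$.
\end{lemma}

\begin{proof}
After reversing the order if necessary, we have a strict cover $x\lessdot c$ and a weak cover $c\lessdot y$. Let $K$ be a convex set containing $c$ and $y$. Call an ideal of $K$ \emph{separating} if it contains $c$ but not $y$. Let $C(K)$ be the chain complex of $\Phi(K)$, graded by the number of blocks. Let $D(K)$ be the subcomplex spanned by the faces all of whose vertices are separating. We claim that
\begin{equation}\label{eq:sep}
H_p(D(K))\cong T_p(K)\qquad(p\le m),
\end{equation}
and we argue by induction on $|K|$.

Filter $C(K)$ by the number of nonseparating vertices. The associated graded complex of $C(K)/D(K)$ is a direct sum over the nonempty chains $\tau$ of nonseparating vertices. The elements $c$ and $y$ lie in the same block $K'$ of $\tau$, and $K'\subsetneq K$. Adding separating vertices to $\tau$ subdivides $K'$ and no other block. So the summand of $\tau$ is zero if another block contains a strict cover, and otherwise it is $D(K')$ with degrees raised by $|\tau|\ge1$. By induction and the hypothesis, $H_p(D(K'))\cong T_p(K')=0$ for $p\le m$. Hence $C(K)/D(K)$ has no homology in degrees at most $m+1$, and the long exact sequence gives \eqref{eq:sep}.

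Now take $K=Q$. If all vertices of a face are separating, then its first block contains $c$, and hence the strict cover $x\lessdot c$. So $D(Q)=0$.
\end{proof}

Suppose that $Q$ has no mixed chain, so that each saturated chain is entirely strict or entirely weak. Define a directed graph $E(Q)$ on the minimal and maximal elements as follows. For $a<b$ with $a$ minimal and $b$ maximal, draw $a\to b$ if they are joined by a strict saturated chain, and $b\to a$ if they are joined by a weak one.

\begin{lemma}\label{lem:cycle}
Suppose that $Q$ has no mixed chain, and that a shortest directed cycle of $E(Q)$ has length $2k$. Then $Q$ has a convex necklace with $2k$ beads.
\end{lemma}

\begin{proof}
Write the cycle as $a_1\to b_1\to a_2\to\dots\to b_k\to a_1$, with the $a_i$ minimal. At an element that is neither minimal nor maximal, all covers have the same type.

If $k=1$, let $U_1$ and $V_1$ be the unions of the strict and of the weak saturated chains from $a_1$ to $b_1$. They cover $[a_1,b_1]$ and share only their ends, and any two comparable elements of the interval lie in one of them. Each has at least three elements, because two different saturated chains join $a_1$ to $b_1$. So $[a_1,b_1]$ is a necklace.

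Let $k\ge2$. A shortest cycle has no chords. Hence $a_i<b_j$ holds only for neighbors on the cycle, each $U_i=[a_i,b_i]$ is entirely strict, and each $V_i=[a_{i+1},b_i]$ is entirely weak. Let $K$ be the union of these intervals. If $u\le v$ lie in $K$, then $a_i\le u\le v\le b_j$ for some $i$ and $j$, so $[u,v]$ lies in one of the intervals. Thus $K$ is convex and has no further relations. If two of the intervals shared an element other than an end, they would have the same type, and a chain through that element would give a chord. So $K$ is a necklace.
\end{proof}

To control the strict rank we need a vanishing result. It is a version of White's bound in terms of mixed cycles \cite{white-flag}, and we prove the form that we use.

\begin{lemma}\label{lem:girth}
Let $X\subseteq\R^N$ be defined by finitely many inequalities $f(u)<f(v)$ and $f(u)\le f(v)$, at least one of them weak. Draw a strict arrow $u\to v$ for each inequality of the first kind, and a weak arrow $v\to u$ for each of the second. If every directed cycle has at least $k\ge0$ strict arrows, then $H^q_c(X)=0$ for $q\le k$.
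\end{lemma}

\begin{proof}
The case $k=0$ holds because $X$ is invariant under adding constants. For $k\ge1$ we use induction on the number of strict inequalities. If there are none, then the directed graph is acyclic. So $X$ is a closed convex cone that is not a linear subspace, and $H^*_c(X)=0$.

Otherwise, drop one inequality $f(u)<f(v)$ to obtain a set $Y$ in which $X$ is open. The set $Y\setminus X$ is cut out of $Y$ by $f(v)\le f(u)$. It has the same directed graph as $X$, with one strict arrow made weak. Apply the statement to $Y$ with $k$, and to $Y\setminus X$ with $k-1$. The exact sequence $H_c^{q-1}(Y\setminus X)\to H^q_c(X)\to H^q_c(Y)$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:rank}
If $Q$ has a weak cover, has no mixed chain, and has $T_p(Q)\neq0$, then $Q$ has a convex necklace of strict rank at most $p-1$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of elements that are neither minimal nor maximal and whose covers are strict, and put $s=|Z|$. Write $u<_{\mathrm s}v$ if a strict saturated chain leads up from $u$ to $v$. Define $X'\subseteq\R^{Q\setminus Z}$ by the inequalities of the weak covers, together with $f(a)<f(b)$ for all $a<_{\mathrm s}b$ outside $Z$. In such a pair, $a$ is minimal and $b$ is maximal.

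We recover $X(Q)$ from $X'$ by choosing the values on $Z$ one at a time, respecting $<_{\mathrm s}$. Each value ranges over a nonempty bounded open interval whose endpoints depend continuously on the earlier values. So $X(Q)\cong X'\times\R^s$, and $H_c^{p-s}(X')\ne0$.

A directed cycle for $X'$ with $j$ strict arrows has $j\ge1$ and gives a closed walk of length $2j$ in $E(Q)$. By Lemma~\ref{lem:girth}, $E(Q)$ must have a cycle, and the length $2k$ of a shortest one satisfies $k<p-s$. In the necklace of Lemma~\ref{lem:cycle}, all elements of the strict beads other than their ends lie in $Z$. Its strict rank is therefore at most $k+s\le p-1$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}, and of $(1)\Leftrightarrow(3)$]
By Lemma~\ref{lem:minors}, we may assume that $\spe h$ is quadratic. By the same lemma and Proposition~\ref{prop:components}, $(S_m)$ fails exactly when some convex subposet $Q$ of a component has $T_p(Q)\ne0$ for some $p\le m$ with $p<|Q|$. A necklace of strict rank less than $m$ is such a subposet, by Lemma~\ref{lem:basic}(3).

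Conversely, take a minimal such $Q$. It has a weak cover, by Lemma~\ref{lem:basic}(1). By minimality and Lemma~\ref{lem:basic}(2), every proper convex subposet with a weak cover has $T_p=0$ for all $p\le m$. So $Q$ has no mixed chain, by Lemma~\ref{lem:mixed}. Lemma~\ref{lem:rank} now gives a convex necklace of strict rank less than $m$. Letting $m$ vary gives $(1)\Leftrightarrow(3)$.
\end{proof}

\subsection{Shellability}

The construction is modeled on the recursive atom orderings of Bj\"orner and Wachs \cite{bjorner-wachs}. Let $B$ be a set of minimal elements of an oriented poset $Q$. Form $Q^B$ by adjoining a least element $\hat0$, where the cover $\hat0\lessdot z$ is strict exactly when $z\in B$. Call $B$ \emph{good} if $Q^B$ is necklace-free.

\begin{lemma}\label{lem:order}
If $B$ is good, then the minimal elements of $Q$ can be listed so that $B$ is an initial segment and every initial segment is good.
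\end{lemma}

\begin{proof}
The poset $Q$ is convex in $Q^B$, so it is necklace-free. Let $I$ be the ideal of all $y$ such that $Q_{\le y}$ has no mixed chain. Then $I$ has no mixed chain, and $E(I)$ is acyclic by Lemma~\ref{lem:cycle}. So we can totally order the minimal elements of $Q$ in such a way that $v\prec u$ whenever $E(I)$ has a path $u\to y\to v$. List $B$ in increasing order, followed by the other minimal elements in increasing order.

Suppose that an initial segment $B'$ is not good. A convex necklace in $Q^{B'}$ must contain $\hat0$, so it has $k=1$ and is an interval $[\hat0,y]$. Let $A_U$ and $A_V$ be the sets of atoms of its strict bead and its weak bead. Both are nonempty, $A_U\subseteq B'$, and $A_V\cap B'=\emptyset$. The element $y$ lies in $I$, and is maximal there because it has lower covers of both types. Hence $v\prec u$ for all $u\in A_U$ and $v\in A_V$.

If $B'\subseteq B$, then $A_U\subseteq B$. An element of $A_V\cap B$ would be listed before the elements of $A_U$, and so would lie in $B'$. Thus $A_V\cap B=\emptyset$. If $B'\supseteq B$, then $A_V\cap B=\emptyset$. An element of $A_U\setminus B$ would be listed after the elements of $A_V$, which would force them into $B'$. Thus $A_U\subseteq B$. In both cases $[\hat0,y]$ is also a necklace in $Q^B$, a contradiction.
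\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(2)$]
We show by induction on $n=|Q|$ that $\Phi(Q^B)$ is shellable whenever $B$ is good. The case $n=0$ is trivial. Let $z_1,\dots,z_t$ be the list from Lemma~\ref{lem:order}. Put $B_i=\{z_1,\dots,z_i\}$ and $\Phi_i=\Phi(Q^{B_i})$ for $0\le i\le t$. Each $\Phi_i$ is relatively Cohen--Macaulay, by $(3)\Rightarrow(1)$.

Let $\Theta_i$ consist of the faces of $\Phi(Q)$ whose first block contains $z_i$ and avoids $B_{i-1}$. These sets partition $\Phi(Q)$. Let $R_i$ be the poset obtained from $Q$ by placing $z_i$ below every other element. Call a convex subset of $R_i$ stable if it contains no strict cover of $Q$ and no pair $\{z_i,z_j\}$ with $j<i$. Then $\Theta_i$ is the relative complex of this poset system.

We claim that this system is relatively Cohen--Macaulay. Adding $\hat0$ to the first block embeds $\Sigma(R_i)$ in $\Sigma(Q^B)$, and identifies $\Theta_i$ with $\Phi_{i-1}\setminus\Phi_i$. For each $\sigma\in\Sigma(R_i)$ we get an exact sequence
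\[
\widetilde H_{j+1}(\lk_{\Phi_i}\sigma)\longrightarrow\widetilde H_j(\lk_{\Theta_i}\sigma)\longrightarrow\widetilde H_j(\lk_{\Phi_{i-1}}\sigma).
\]
If $\sigma$ has $d$ vertices, then its link has dimension $n-2-d$ in $\Sigma(R_i)$ and $n-1-d$ in $\Sigma(Q^B)$. For $j<n-2-d$ both outer terms vanish, which proves the claim.

By $(1)\Rightarrow(3)$, the system is quadratic and its components are necklace-free. All its unstable pairs are comparable, so it has one component, with underlying poset $R_i$. By Proposition~\ref{prop:components}, $\Theta_i$ is the complex of a necklace-free oriented poset on $n$ elements that has a least element. So $\Theta_i$ is shellable by induction. Write $[\rho(w),w]$ for the intervals of its shelling.

The facets of $\Phi(Q^B)$ are the orders $\hat0|w$, where $w$ is a linear extension of $Q$. Sort them by the index $i$ of the first letter $z_i$ of $w$, and then by the shelling of $\Theta_i$. Each $\theta\in\Theta_i$ gives a face $\hat0|\theta$ of $\Phi(Q^B)$. Merging $\hat0$ into the first block of $\theta$ gives a second face exactly when that block avoids $B$. Since $B$ is an initial segment, this happens exactly when $z_i\notin B$. Every face arises once in this way.

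A face arising from $\theta$ lies in $\hat0|w$ exactly when $w$ refines $\theta$. No such $w$ starts with an element of $B_{i-1}$, so the earliest one is the facet of $\Theta_i$ with $\theta\in[\rho(w),w]$. Hence the new faces of $\hat0|w$ come from the interval $[\rho(w),w]$, with the vertex $\{\hat0\}$ required if $z_i\in B$ and optional otherwise. They form an interval, which completes the induction.

Now let $Q$ be necklace-free, and let $B$ be the set of all its minimal elements. A minimal element of a necklace has upper covers of both types, so $B$ is good. The faces of $\Phi(Q^B)$ are the compositions $\hat0|\theta$ with $\theta\in\Phi(Q)$, so $\Phi(Q)$ is shellable. By Proposition~\ref{prop:components}, concatenating shellings of the components gives a shelling of $\Phi(\spe h)$.
\end{proof}

Since $(2)\Rightarrow(1)$ always holds, Theorem~\ref{thm:main} is proved.

\subsection{Positivity}

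\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Minors of a relatively Cohen--Macaulay structure are relatively Cohen--Macaulay, by Lemma~\ref{lem:minors}. So they are relatively shellable, and hence $F$-positive. For the converse, let $\spe g$ be a minimal minor that is not relatively Cohen--Macaulay, viewed as a poset system on a poset $P$ with $n$ elements. We will find a negative coefficient of $\Psi(\spe g)$.

Suppose first that $\spe g$ is not quadratic. Then $n\ge3$, and $P$ is the only unstable convex set. So $P$ is the convex hull of an undirected edge or of an inversion, and has a least and a greatest element. Thus $\Phi(\spe g)$ has one face of each of the types $(1,n-2,1)$, $(1,n-1)$ and $(n-1,1)$, and none of type $(n)$. The coefficient of $F_{1,n-2,1}$ is $1-1-1=-1$.

Now suppose that $\spe g$ is quadratic. By minimality, each component is either necklace-free or a necklace. At least one component $Q$ is a necklace, and we write $U_i,V_i$ for its beads. The covers of each $V_i$ are stable covers of $P$. Let $G$ be the graph on $P$ whose edges are the unstable convex pairs. An edge of $G$ is comparable in $Q$, so it lies in a bead. It cannot lie in $V_i$, since by convexity it would be a cover of $V_i$. Thus the nontrivial connected components of $G$ are the sets $U_i$. So $G$ determines the strict rank $\ell$, which is therefore the same for all necklace components.

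We claim that each cover $x\lessdot y$ of $V_i$ is a weak cover of every component $Q'$. If not, then $Q'$ has a saturated chain from $x$ to $y$ with at least two steps. Each step is a cover of $P$ or an edge of $G$, so it lies in a bead of $Q$. Steps in $V_i$ are covers of $P$, so the chain must leave $V_i$ at one end and return at the other. Since $Q'$ extends $P$, this forces $x=a_{i+1}$ and $y=b_i$. Then $|V_i|=2$, so $k\ge2$, and the chain travels around the necklace. It visits $b_{i+1}$ and later $a_{i+2}$. This contradicts $a_{i+2}<b_{i+1}$ in $P$, and proves the claim.

By inclusion--exclusion, the coefficient of $F_{1^n}$ is an Euler characteristic:
\[
[F_{1^n}]\Psi(\spe g)=\sum_{Q'}\sum_p(-1)^{n-p}\dim T_p(Q').
\]
A necklace-free component contributes zero, by Theorem~\ref{thm:main}, the claim and Lemma~\ref{lem:basic}(2). Each necklace contributes $(-1)^{n-\ell-1}$. So this coefficient is nonzero.

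Counting with signs the faces whose first block is a singleton gives
\[
[F_{1^n}]\Psi(\spe g)+[F_{2,1^{n-2}}]\Psi(\spe g)=\sum_{z\text{ minimal in }P}[F_{1^{n-1}}]\Psi(\spe g-z).
\]
For each $z$, some cover of a weak bead of $Q$ avoids $z$. Each component of $\spe g-z$ is a convex subposet of a component of $\spe g$, so it contains this weak cover. It is also necklace-free, by minimality. So the right side vanishes, as before. The two coefficients on the left are nonzero and opposite, and one of them is negative.
\end{proof}

\section{Future work}\label{sec:future}

Several questions are not settled by these results.
\begin{enumerate}
\item Without local convexity, we have only the homological test of Lemma~\ref{lem:minors}. Can relative Cohen--Macaulayness depend on the field when $\Sigma(\spe h)$ is the whole Coxeter complex?
\item Under the conditions of Theorem~\ref{thm:main}, is the subcomplex $\Gamma(\spe h)$ itself shellable? This part of White's first question, and his question on convex ear decompositions, are not answered here.
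\item Corollary~\ref{cor:lp} concerns all convex subposets at once. Which oriented posets are $F$-positive although they contain a convex necklace?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{aguiar-ardila} M.~Aguiar and F.~Ardila, \emph{Hopf monoids and generalized permutahedra}, Mem. Amer. Math. Soc. 289 (2023), no.~1437.

\bibitem{aguiar-mahajan} M.~Aguiar and S.~Mahajan, \emph{Monoidal Functors, Species and Hopf Algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem{bienstock} D.~Bienstock, \emph{On the complexity of testing for odd holes and induced odd paths}, Discrete Math. 90 (1991).

\bibitem{bjorner-brenti} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{bjorner-wachs} A.~Bj\"orner and M.~Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. 277 (1983).

\bibitem{brenti} F.~Brenti, \emph{Expansions of chromatic polynomials and log-concavity}, Trans. Amer. Math. Soc. 332 (1992).

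\bibitem{fellows} M.~R.~Fellows, \emph{The Robertson--Seymour theorems: a survey of applications}, Contemp. Math. 89 (1989).

\bibitem{grinberg} D.~Grinberg, \emph{Double posets and the antipode of QSym}, Electron. J. Combin. 24 (2017).

\bibitem{hultman} A.~Hultman, \emph{Link complexes of subspace arrangements}, European J. Combin. 28 (2007).

\bibitem{lam-pylyavskyy} T.~Lam and P.~Pylyavskyy, \emph{$P$-partition products and fundamental quasi-symmetric function positivity}, Adv. in Appl. Math. 40 (2008); arXiv:math/0609249.

\bibitem{malvenuto} C.~Malvenuto and C.~Reutenauer, \emph{A self paired Hopf algebra on double posets and a Littlewood--Richardson rule}, J. Combin. Theory Ser. A 118 (2011).

\bibitem{mcnamara} P.~McNamara, \emph{Cylindric skew Schur functions}, Adv. Math. 205 (2006); arXiv:math/0410301.

\bibitem{morton} J.~Morton, L.~Pachter, A.~Shiu, B.~Sturmfels and O.~Wienand, \emph{Convex rank tests and semigraphoids}, SIAM J. Discrete Math. 23 (2009); arXiv:math/0702564.

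\bibitem{stanley-order} R.~P.~Stanley, \emph{Ordered structures and partitions}, Mem. Amer. Math. Soc. 119 (1972).

\bibitem{stanley-cca} R.~P.~Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, 1996.

\bibitem{steingrimsson} E.~Steingr\'imsson, \emph{The coloring ideal and coloring complex of a graph}, J. Algebraic Combin. 14 (2001).

\bibitem{white-cm} J.~A.~White, \emph{On Cohen--Macaulay Hopf monoids in species}, S\'em. Lothar. Combin. 84B (2020), Article 84; arXiv:2006.16348.

\bibitem{white-coloring} J.~A.~White, \emph{Coloring complexes and combinatorial Hopf monoids}, arXiv:1611.04079.

\bibitem{white-flag} J.~A.~White, \emph{On equivariant flag $f$-vectors for balanced relative simplicial complexes}, arXiv:2210.01102.

\end{thebibliography}

\end{document}
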